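\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\ICM}{ICM}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\frP}{{\mathfrak P}}
\newcommand{\frm}{{\mathfrak m}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\set}[1]{\left\lbrace#1\right\rbrace}
\newcommand{\type}[1]{\mathrm{type}(#1)}
\newcommand{\typep}[1]{\mathrm{type}_{\p}(#1)}

\title[Type, generators and ideal classes: elementary proofs]{Type, generators and ideal classes of orders: elementary proofs}
\author{Claude}
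\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three main theorems of Marseglia on the Cohen-Macaulay type of orders over Dedekind domains.
The bound on the number of generators of a fractional ideal comes from a chain of ideals along which this number never decreases.
For orders of type $2$, the local classification comes from the fact that a group is not a union of two proper subgroups, and the number of ideal classes is read off from a unique factorization.
\end{abstract}

\maketitle

\section{Introduction}
The Cohen-Macaulay type of an order equals $1$ exactly when the order is Gorenstein.
The ideal theory of Gorenstein orders, and of orders whose overorders are all Gorenstein, is classical; see \cite{Bass63} and \cite{LW85}.
Marseglia \cite{Mar24} extended parts of it to higher type, and his results have since been applied to abelian varieties over finite fields \cite{MS} and to cubic orders \cite{CHL}.
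Here we reprove his three main theorems in their original generality.
Apart from one line about $\Ext$, which translates the definition of the type, we use only lengths, localization, Nakayama's Lemma and the trace form.

Fix a Dedekind domain $Z$ with fraction field $Q$, a non-zero \'etale $Q$-algebra $K$ of dimension $n$, and a $Z$-order $S$ in $K$.
We write $\cO_K$ for the maximal order and $S^t$ for the trace dual of $S$; the notation is collected in Section~\ref{sec:prelim}.
For a prime (that is, a maximal ideal) $\p$ of $S$, with residue field $k$ and completion $\hat S_\p$, put
\[ \typep{S}=\dim_k\Ext^1_{\hat S_\p}(k,\hat S_\p),\qquad \type{S}=\max_\p\typep{S}. \]
In Section~\ref{sec:type} we compute these numbers directly from the definition.

\begin{mainthm}[{\cite[Main Theorem 1]{Mar24}}]\label{main1}\
\begin{enumerate}[(i)]
\item For each prime $\p$ of $S$ we have $\typep{S}=\dim_{S/\p}S^t/\p S^t$.
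\item If $S$ is not maximal, then $\type{S}+1=\max_\p\dim_{S/\p}(\p:\p)/\p$.
\item If $n>1$, then $\type{S}\leq n-1$, with equality for $S=Z+p\cO_K$, where $p$ is any prime of $Z$.
\end{enumerate}
\end{mainthm}

Section~\ref{sec:gens} concerns generators.
Let $g_S(M)$ be the least number of generators of an $S$-module $M$, and let $g(S)$ be the largest value of $g_S$ on fractional $S$-ideals.

\begin{mainthm}[{\cite[Main Theorem 2]{Mar24}}]\label{main2}
If $S$ is not maximal, then
\[ g(S)=1+g_S(\cO_K/S)=1+\max_T\type{T}, \]
where $T$ runs over the overorders of $S$.
\end{mainthm}

The hard part is that no fractional ideal needs more generators than $\cO_K$.
In \cite{Mar24} this is imported from Greither \cite{Gre82}.
We prove it by enlarging a given ideal to $\cO_K$ in small steps, each of which is controlled by a single multiplication map.

In Section~\ref{sec:type2} we turn to the set $\ICM_S(S)$ of isomorphism classes of fractional ideals $I$ with $(I:I)=S$.

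\begin{mainthm}[{\cite[Main Theorem 3]{Mar24}}]\label{main3}\
\begin{enumerate}[(i)]
\item If $\typep{S}=2$, then every fractional $S$-ideal $I$ with $(I:I)=S$ satisfies $I_\p\simeq S_\p$ or $I_\p\simeq (S^t)_\p$.
\item If $\type{S}=2$ and exactly $N$ primes have local type $2$, then $|\ICM_S(S)|=2^N\cdot|\Pic(S)|$.
\end{enumerate}
\end{mainthm}

For the count we exhibit $2^N$ canonical ideals between $S$ and $S^t$, and show that each $I$ is, in a unique way, one of them times an invertible ideal.
Section~\ref{sec:comparison} compares the proofs with earlier ones and records which ideas are borrowed.

\section{Preliminaries}\label{sec:prelim}
\subsection{Orders and fractional ideals}
As in \cite{Mar24}, the ring $Z$ is not a field, so it is infinite.
A \emph{lattice} is a finitely generated $Z$-submodule of $K$ that spans $K$ over $Q$; it is projective of rank $n$.
An \emph{order} is a lattice that is a subring.
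All orders lie in $\cO_K$, which is a finite product of Dedekind domains.
A \emph{fractional $S$-ideal} is a lattice that is an $S$-submodule of $K$.
The primes of $S$ are examples, and so are $I+J$, $IJ$ and $(I:J)=\set{x\in K: xJ\subseteq I}$ when $I$ and $J$ are.

Any two fractional $S$-ideals satisfy $zI\subseteq J$ for some non-zero $z\in Z$.
So if $J\subseteq I$, the length $\ell(I/J)$ over $S$ is finite.
We have $\Hom_S(J,I)=(I:J)$, and hence isomorphism classes of fractional ideals are $K^\times$-orbits.
We call $I$ \emph{invertible} if $I(S:I)=S$; the classes of such ideals form $\Pic(S)$.
Multiplication by an invertible ideal is an automorphism of the poset of fractional $S$-ideals.
Every fractional $\cO_K$-ideal is invertible over $\cO_K$.

If $R$ is $Z$ or an order, and $\frm$ is a maximal ideal of $R$, then $\frm\cO_K\neq\cO_K$ by Nakayama's Lemma.
Therefore
\begin{equation}\label{eq:contract}
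R\cap\frm\cO_K=\frm.
\end{equation}

\begin{lemma}\label{lem:unit}
Each coset $x+I$ of a lattice $I$ in $K$ meets $K^\times$.
\end{lemma}
\begin{proof}
The non-zero ideal $I\cap Z$ is infinite, and for $z$ in it, $x+z$ is a unit unless $-z$ is an eigenvalue of multiplication by $x$.
\end{proof}

\subsection{Trace duals}
For a fractional $S$-ideal $I$, put $I^t=\set{x\in K:\Tr(xI)\subseteq Z}$.
Traces of integral elements lie in $Z$, so $S\subseteq S^t$.

\begin{lemma}\label{lem:dual}
The map $I\mapsto I^t$ is an inclusion-reversing involution on the fractional $S$-ideals, and $(I:J)=(I^tJ)^t$.
In particular, $\ell(I/J)=\ell(J^t/I^t)$ for $J\subseteq I$, and
\[ II^t=(I:I)^t,\qquad (S^t:I)=I^t,\qquad (S^t:S^t)=S. \]
\end{lemma}
\begin{proof}
The trace form is non-degenerate, so $I^t\simeq\Hom_Z(I,Z)$, and $(I^t)^t=I$ because $I$ is projective over $Z$.
Next, $x\in(I^tJ)^t$ means that $\Tr(xJI^t)\subseteq Z$, that is, $xJ\subseteq(I^t)^t=I$.
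The remaining claims follow at once.
\end{proof}

\subsection{Localization}
We view $I_\p$ inside $K\otimes_SS_\p$.
Localization commutes with sums and products.
It also commutes with colons, since $(I:J)$ is the kernel of the map $K\to(K/I)^r$ given by $r$ generators of $J$.
For a finitely generated $S$-module $M$, put
\[ \mu_\p(M)=\dim_{S/\p}M/\p M. \]
By Nakayama's Lemma this is the least number of generators of $M_\p$.
If $I$ is a fractional ideal and $p=\p\cap Z$, then
\begin{equation}\label{eq:rank}
1\leq\mu_\p(I)\leq\dim_{Z/p}I/pI=n.
\end{equation}
By Lemma~\ref{lem:unit}, $\mu_\p(I)=1$ if and only if $I_\p=aS_\p$ for some $a\in K^\times$.
As usual, this holds for all $\p$ exactly when $I$ is invertible.

A module $M$ of finite length is the direct sum of its finitely many non-zero localizations.
Adding up generators of the summands gives
\begin{equation}\label{eq:finite}
g_S(M)=\max_\p\mu_\p(M).
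\end{equation}

\section{The type of an order}\label{sec:type}

\begin{prop}\label{prop:type}
For each prime $\p$ we have $\typep{S}=\ell\big((S:\p)/S\big)=\mu_\p(S^t)$.
\end{prop}
\begin{proof}
Put $k=S/\p$.
Since $\hat S_\p$ is flat over $S$ and $\p$ kills $\Ext^1_S(k,S)$, we have $\Ext^1_{\hat S_\p}(k,\hat S_\p)\simeq\Ext^1_S(k,S)$.
Applying $\Hom_S(-,S)$ to $0\to\p\to S\to k\to0$ identifies this module with $(S:\p)/S$.
By Lemma~\ref{lem:dual}, $(S:\p)^t=\p S^t$, so its length is that of $S^t/\p S^t$.
\end{proof}

For a prime $\p$ of $S$, we abbreviate
\[ \delta_S(\p)=\dim_{S/\p}(\p:\p)/\p=\mu_\p\big((\p:\p)\big). \]

\begin{prop}\label{prop:delta}
For each prime $\p$ we have $\typep{S}+1=\max\set{2,\delta_S(\p)}$.
\end{prop}
\begin{proof}
The ideal $\p(S:\p)$ is either $S$ or $\p$.
In the first case $\p$ is invertible, so $(\p:\p)=S$ and $\ell((S:\p)/S)=\ell(S/\p)$.
Thus $\delta_S(\p)=\typep{S}=1$.
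In the second case $(S:\p)=(\p:\p)$, so $\delta_S(\p)=\typep{S}+1$, which is at least $2$ by \eqref{eq:rank}.
\end{proof}

\begin{lemma}\label{lem:special}
Let $R$ be $Z$ or an order, and let $\frm$ be a maximal ideal of $R$.
Then $\frP=\frm\cO_K$ is a prime of the order $T=R+\frP$, and $\delta_T(\frP)=\dim_{R/\frm}\cO_K/\frm\cO_K$.
\end{lemma}
\begin{proof}
We have $T/\frP=R/\frm$ by \eqref{eq:contract}, and $(\frP:\frP)=\cO_K$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}]
Part (i) is contained in Proposition~\ref{prop:type}.

For (ii), by Proposition~\ref{prop:delta} we only need one prime with $\delta_S(\p)\geq2$.
A simple submodule of $\cO_K/S$ gives a prime $\p$ and an element $x\in\cO_K\setminus S$ with $x\p\subseteq S$.
Then $x\p\subseteq S\cap\p\cO_K=\p$, so $(\p:\p)\supsetneq S$ and $\delta_S(\p)\geq 2$.

For (iii), we have $\delta_S(\p)\leq n$ by \eqref{eq:rank}, and Lemma~\ref{lem:special} with $R=Z$ shows that equality holds at the prime $p\cO_K$ of $Z+p\cO_K$.
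Now apply Proposition~\ref{prop:delta}.
\end{proof}

\begin{remark}
We did not need that $S^t$ is a canonical module, which is part of \cite[Prop.~3.1]{Mar24}, but this is also quick.
As $S$ is projective over $Z$ and $S^t\simeq\Hom_Z(S,Z)$, we have $\Ext^i_S(k,S^t)\simeq\Ext^i_Z(k,Z)$.
This vanishes for $i\neq1$.
For $i=1$ it has the same length as $k$ over $Z$, hence dimension $1$ over $k$.
\end{remark}

\section{Generators and the type of the overorders}\label{sec:gens}
The next proposition carries the weight of Main Theorem~\ref{main2}.

\begin{prop}\label{prop:chain}
For each fractional $S$-ideal $I$ and each prime $\p$ of $S$ we have $\mu_\p(I)\leq\mu_\p(\cO_K)$.
\end{prop}
\begin{proof}
After scaling, $I\subseteq\cO_K$.
Choose fractional $\cO_K$-ideals
\[ L_0\subset L_1\subset\dots\subset L_r=\cO_K \]
such that $L_0\subseteq I$ and each $L_j/L_{j-1}$ is a simple $\cO_K$-module.
Put $I_j=I+L_j$.
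Then $I_0=I$ and $I_r=\cO_K$, so it suffices to show that $\mu_\p(I_{j-1})\leq\mu_\p(I_j)$.

Since $\p\cO_K$ is invertible over $\cO_K$, the $\cO_K$-module $\p L_j/\p L_{j-1}$ is simple too.
Pick $x\in\p$ with $xL_j\not\subseteq\p L_{j-1}$.
Then $\p L_j=xL_j+\p L_{j-1}$, and adding $\p I$ gives $\p I_j=xL_j+\p I_{j-1}$.
So multiplication by $x$ is a surjection
\[ I_j/I_{j-1}\twoheadrightarrow\p I_j/\p I_{j-1}. \]
Computing $\ell(I_j/\p I_{j-1})$ in two ways, we get
\[ \mu_\p(I_j)-\mu_\p(I_{j-1})=\ell(I_j/I_{j-1})-\ell(\p I_j/\p I_{j-1})\geq0. \qedhere \]
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
Put $e=\max_\p\mu_\p(\cO_K)$.
Since $1\notin\p\cO_K$, we have $\mu_\p(\cO_K/S)=\mu_\p(\cO_K)-1$.
So \eqref{eq:finite} gives $g_S(\cO_K/S)=e-1$, and in particular $e\geq2$.

Let $\delta$ be the maximum of $\delta_T(\frP)$ over all overorders $T$ of $S$ and all primes $\frP$ of $T$.
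By Proposition~\ref{prop:delta}, $1+\max_T\type{T}=\max\set{2,\delta}$.
It therefore remains to prove that
\begin{equation}\label{eq:cycle}
e\leq\delta\leq g(S)\leq e.
\end{equation}
The first inequality is Lemma~\ref{lem:special} with $R=S$.
The second holds because $(\frP:\frP)$ is a fractional $S$-ideal, and generators of it over $S$ span $(\frP:\frP)/\frP$ over $T/\frP$.

For the third, let $I$ be a fractional $S$-ideal and let $B$ be the finite support of $\cO_K/S$.
By the Chinese remainder theorem there is an $x\in I$ with $x\notin\p I$ for all $\p\in B$.
Lemma~\ref{lem:unit}, applied to the lattice $I\prod_{\p\in B}\p$, lets us take $x\in K^\times$, so that $I/xS$ has finite length.
By Proposition~\ref{prop:chain},
\begin{align*}
\mu_\p(I/xS)&=\mu_\p(I)-1\leq e-1 &&\text{for }\p\in B,\\
\mu_\p(I/xS)&\leq\mu_\p(\cO_K)=1\leq e-1 &&\text{for }\p\notin B.
\end{align*}
By \eqref{eq:finite}, $I/xS$ is generated by $e-1$ elements.
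Hence $I$ is generated by $e$ elements.
\end{proof}

\begin{remark}
The longer statement \cite[Thm.~4.7]{Mar24} lists three more quantities: $\delta$, $\max_Tg(T)$ and $\max_{T,\frP}\dim_{T/\frP}\cO_K/\frP\cO_K$.
The last two are at least $e$, by taking $T=S$, and at most $g(S)$, since generators over $S$ are generators over $T$.
So all three equal $e$ by \eqref{eq:cycle}.
\end{remark}

\section{Ideal classes of orders of type 2}\label{sec:type2}
The two theorems of this section give the two parts of Main Theorem~\ref{main3}.

\begin{thm}\label{thm:local}
Let $I$ be a fractional $S$-ideal with $(I:I)=S$, and let $\p$ be a prime with $\typep{S}\leq2$.
Then $I_\p=aS_\p$ or $I_\p=a(S^t)_\p$ for some $a\in K^\times$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:dual} we have $II^t=S^t$, so there is a $v\in I^t$ with $vI\not\subseteq\p S^t$.
Changing $v$ modulo $\p I^t$, we may take $v\in K^\times$ by Lemma~\ref{lem:unit}.
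Put $H=vI+\p S^t$.
If $H=S^t$, then $vI_\p=(S^t)_\p$ by Nakayama's Lemma, and we are done.

Otherwise $H/\p S^t$ is a line in the plane $S^t/\p S^t$, and
\[ \set{u\in I: uv\in\p S^t}\qquad\text{and}\qquad\set{u\in I: uI^t\subseteq H} \]
are proper subgroups of $I$.
A group is not a union of two proper subgroups, so some $u\in I$ lies in neither.
Both contain $\p I$, so again we may take $u\in K^\times$.
Modulo $\p S^t$, the module $uI^t$ contains the non-zero vector $uv$ of the line and also a vector off the line, so it fills the plane.
Hence $u(I^t)_\p=(S^t)_\p$ by Nakayama's Lemma.
Applying $(S^t:-)$ and Lemma~\ref{lem:dual} gives $u^{-1}I_\p=S_\p$.
\end{proof}

Let $\Sigma$ be the set of primes $\p$ with $\typep{S}=\mu_\p(S^t)>1$.
It lies in the support of the finite length module $S^t/S=\bigoplus_\p(S^t/S)_\p$, so it is finite.
For $A\subseteq\Sigma$, let $J_A$ be the preimage in $S^t$ of $\bigoplus_{\p\in A}(S^t/S)_\p$.
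Thus
\[ (J_A)_\p=(S^t)_\p\ \text{ for }\p\in A,\qquad (J_A)_\p=S_\p\ \text{ for }\p\notin A, \]
and localizing shows that $(J_A:J_A)=S$.

\begin{thm}\label{thm:global}
Assume that $\type{S}\leq2$.
The fractional $S$-ideals with $(I:I)=S$ are precisely the products $I=LJ_A$ with $L$ invertible and $A\subseteq\Sigma$, and $I$ determines $L$ and $A$.
Consequently $|\ICM_S(S)|=2^{|\Sigma|}\cdot|\Pic(S)|$.
\end{thm}
\begin{proof}
If $I=LJ_A$, then $L$ is locally principal, so localizing shows that $(I:I)=S$ and
\begin{equation}\label{eq:recover}
A=\set{\p:\mu_\p(I)>1},\qquad L=(I:J_A).
\end{equation}

Conversely, let $(I:I)=S$ and put $A=\set{\p:\mu_\p(I)>1}$.
Then $I_\p$ is a $K^\times$-multiple of $S_\p$ for $\p\notin A$, and of $(S^t)_\p$ for $\p\in A$ by Theorem~\ref{thm:local}.
So $A\subseteq\Sigma$, and for every $\p$ we have $I_\p=a_\p(J_A)_\p$ with $a_\p\in K^\times$.
The ideal $L=(I:J_A)$ then satisfies $L_\p=a_\p S_\p$.
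Hence $L$ is invertible and $LJ_A=I$.

The bijection $(L,A)\mapsto LJ_A$ commutes with scaling $L$ by $K^\times$, and passing to orbits gives the count.
\end{proof}

\begin{remark}
This also yields the relative version \cite[Cor.~6.5]{Mar24}.
Let $R\subseteq S$ be an order.
Isomorphism over $R$ and over $S$ both mean equality up to $K^\times$, so the same count holds for fractional $R$-ideals with $(I:I)=S$.
Among these there are exactly $2^{|\Sigma|}$ classes up to local isomorphism over $R$.
Indeed, $L$ becomes principal over the semilocal ring $S_\frm$ for each prime $\frm$ of $R$, while local isomorphisms are $S$-linear and so preserve $A$ by \eqref{eq:recover}.
\end{remark}

\section{Comparison with earlier proofs}\label{sec:comparison}
The closest earlier work is \cite{Mar24}, which contains the only other proofs of the three theorems that we know.
No result of it is assumed above.
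Our Lemmas~\ref{lem:unit} and~\ref{lem:dual} are standard, and versions of them appear there.

\subsection{The type}
The proof in \cite{Mar24} shows that completions of orders are orders and that trace duals commute with completion.
It then invokes the theory of canonical modules and Matlis duality.
We use instead the classical formula $\typep{S}=\ell((S:\p)/S)$, for which see \cite{HK71}, and the fact that an inclusion-reversing involution preserves lengths.
Proposition~\ref{prop:delta} and the overorder in Lemma~\ref{lem:special} are adapted from \cite[Props.~3.5, 4.5 and 4.9]{Mar24}.

\subsection{Generators}
Proposition~\ref{prop:chain} is the local content of \cite[Cor.~2.2]{Gre82}, and a form of the bound on numbers of generators by the multiplicity; see \cite{Sal78}.
The usual argument takes one $x\in\p$ that generates $\p\cO_K$ locally at $\p$, and uses that $I_\p/xI_\p$ has the same length for all $I$.
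Such an $x$ need not exist when the residue field is small, so one first extends the ring.
In our proof $x$ may change at every step of the chain, which makes both the extension and the multiplicity unnecessary.
We have not seen this argument elsewhere, though the literature on the bound is large and we have not checked all of it.
The last step of \eqref{eq:cycle} is the one-dimensional case of Forster's method \cite{For64}, which is also used in \cite[Lemma~4.2]{Mar24}.

\subsection{Type 2}
The idea of reducing $II^t=S^t$ modulo $\p$ is Marseglia's.
He then quotes a lemma on bilinear maps \cite[Lemma~4.9]{Mar20b}, passes to the completion, and descends the resulting isomorphism.
The two-subgroup argument is a direct proof of the case of that lemma which is needed, and choosing $u$ and $v$ in $K^\times$ removes the completion and the descent.
Related linear algebra for faithful modules over Artinian rings is due to Gulliksen \cite{Gul72} and Bergman \cite{Ber15}.

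The count in \cite{Mar24} rests on a patching lemma and on the theory of weak equivalence and the action of Picard groups from \cite{DTZ62} and \cite{Mar20a}; see \cite{Mar23} for arbitrary type.
From that theory we keep only the idea of recovering $L$ as a colon ideal.
The primary decomposition of $S^t/S$ does the patching.

\end{document}
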